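# Nonperturbative Bounds on the Conductance of a Finite Quantum Wire Connected to Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a repulsive Tomonaga–Luttinger wire between free leads, with one impurity at distances $a$ and $b$ from the contacts. We prove two-sided bounds on its zero-temperature dc conductance for every interaction strength, impurity strength, length and impurity position. For long wires the conductance is at least a constant times $(ab)^{1-1/g}$, the law previously obtained to lowest order in the tunneling amplitude. It is at most a constant times $(a+b)^{-\sigma}$, with $\sigma=(1-g)/[8(1+g)]$. The residual conductance therefore lies between two powers of the length, however weak or strong the impurity is.

---

Transport through an impurity in a Tomonaga–Luttinger liquid has been studied for more than thirty years. For an infinite wire with repulsive interactions, $g<1$, the renormalization group [1] and the Bethe ansatz [2] give a conductance that vanishes at zero temperature. A clean finite wire between Fermi-liquid leads has conductance $e^2/h$ for any $g$ [3]. For a finite wire with an impurity, Liu [4] used a unitary transformation, neglected some terms, and concluded that the conductance again vanishes at zero temperature. Furusaki and Nagaosa [5] had found instead that the leads stop the flow of the impurity strength. To lowest order in the tunneling amplitude they obtained a residual conductance proportional to $(ab)^{1-1/g}$.

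Later work supports their picture, but it rests on expansions in the tunneling or backscattering amplitude [6] or on truncated flow equations [7]. The obstacle is that the impurity is marginal at the lowest frequencies. The marginal theory has been solved in its scale-invariant form [8] and simulated [9], but this does not determine the conductance of a given wire. Rigorous work on the related inverse-square chains [10] does not treat a wire with leads.

In this Letter we prove the lower half of the Furusaki–Nagaosa law at arbitrary impurity strength, together with a power-law upper bound. The result is Eq. (19). To our knowledge these are the first nonperturbative bounds on the length dependence of the residual conductance. The method is to compare the wire with a logarithmic gas that can be handled by determinants.

The bosonized Hamiltonian is

$$H=\int dx\Big[2\pi g(x)v(x)\,\Pi^2+\frac{v(x)}{8\pi g(x)}(\partial_x\phi)^2\Big]+\lambda\,[1-\cos\phi(0)].\tag{1}$$

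Here $g(x)=g\in(0,1)$ for $-a<x<b$, $g(x)=1$ in the leads, and $\lambda>0$ is the backscattering amplitude. We set $\hbar=1$, measure lengths by times of flight, and write $L=a+b$. As ultraviolet cutoff we give $\phi(0)$ an inertia $m>0$. Integrating out the field at $x\ne0$ gives the imaginary-time action [5]

$$S=\frac12\int\frac{d\omega}{2\pi}\frac{|\omega|\,|\hat\phi(\omega)|^2}{2\pi K(\omega)}+\lambda\int d\tau\,(1-\cos\phi),\tag{2}$$

$$\frac1K=\kappa+2\pi m|\omega|,\qquad \kappa(\omega)=\frac1{2g}\sum_{x=a,b}\frac{1-\rho e^{-2x|\omega|}}{1+\rho e^{-2x|\omega|}},\qquad\rho=\frac{1-g}{1+g}.$$

The constant mode of $\phi$ is uniform modulo $2\pi$. We keep the cosine for $|\tau|\le\beta$ and let $\beta\to\infty$.

The Kubo conductance at Matsubara frequency $\omega$, in units of $e^2/h$, is $G(\omega)=|\omega|\langle|\hat\phi(\omega)|^2\rangle/2\pi$. We write $\phi(h)=\int h\phi\,d\tau$ and $f_z(\tau)=(\tau-z)/(\tau-\bar z)$, and use the average

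$$G_\ell=4\ell^2\int_0^\infty\omega e^{-2\ell\omega}G(\omega)\,d\omega=\frac{\langle|\phi(f_{i\ell}')|^2\rangle}{4\pi^2}.\tag{3}$$

Let $G_-$ and $G_+$ be its lower and upper limits as $\ell\to\infty$. Both equal the dc conductance whenever $G(\omega)$ has a limit at $\omega=0$. Below, $c$ and $C$ denote positive constants independent of $a,b,\beta,\ell$.

We use the Ginibre inequality for sine-Gordon measures [11]. It states that, for a centered Gaussian weight with nonnegative cosine couplings, $\langle|\phi(h)|^2\rangle$ cannot increase when the covariance is lowered as a quadratic form or a cosine coupling is raised. In particular, the limit $\beta\to\infty$ exists.

By a *gas* we mean integer charges $q_x$ on finitely many sites, with $\sum q_x=0$ and weight $e^{-(q,Aq)/2}\prod_xw(q_x)$, where $w\ge0$ is even. We write $q(f)=\sum q_xf(x)$. If $A$ is positive on neutral vectors, the Gaussian factor is the average of $e^{iq(\vartheta)}$ over a Gaussian field $\vartheta$ with a uniform constant mode. If also $\sum_qw(q)e^{iq\vartheta}\ge0$, summing over the charges leaves a positive measure for $\vartheta$. For real neutral $h$ we then have

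$$\langle e^{(h,Aq)}\rangle=e^{(h,Ah)/2}\langle\cos\vartheta(h)\rangle\le e^{(h,Ah)/2}.\tag{4}$$

Three lemmas are needed. Say that $w$ *dominates* $w'$ if the matrix

$$W(k,k')=w\big(\tfrac{k+k'}2\big)\,w'\big(\tfrac{k-k'}2\big),$$

set to zero for odd $k-k'$, is positive semidefinite.

**Lemma 1.** *If $w$ dominates $w'$ and $A\le A'$ on neutral vectors, then $\langle|q(f)|^2\rangle_{A,w}\ge\langle|q(f)|^2\rangle_{A',w'}$.*

*Proof.* We use Ginibre's duplication. Take independent samples $q,q'$ of the two gases and put $k=q+q'$, $k'=q-q'$. Their joint weight is $e^{(k,(A'-A)k')/4}\prod_xW(k_x,k'_x)$, times a function of $k$ and the same function of $k'$. This kernel is positive semidefinite. For real $f$ we have $q(f)^2-q'(f)^2=k(f)k'(f)$, whose average is therefore nonnegative. ∎

Now let the sites lie in cells $I_j=[jP,jP+B)$, with $B\le P$ and the same arrangement in each cell. Let $q_j$ be the configuration in $I_j$, $Q_j$ its total charge, and $H_j(\tau)$ its charge to the right of $\tau\in I_j$. Then

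$$q_j(f)=Q_jf(jP)+\int_{I_j}H_jf'.$$

Define the quadratic form $N_j=N(q_j)=Q_j^2+B^{-1}\int_{I_j}H_j^2$. A *hard-core gas* of fugacity $y$ has charges $Q_j\in\{0,\pm1\}$ at the points $jP$, with weights $w'(0)=1$ and $w'(\pm1)=y$.

**Lemma 2.** *Let $A$ and $w$ satisfy the hypotheses of (4), and let $w$ dominate itself. Suppose that for real neutral $q$*

$$(q,Aq)+\sum_jN_j\le(Q,A_1Q)+\sum_j(q_j,A_2q_j),\tag{5}$$

*with $A_2$ positive definite. Let $w_Q$ be the partition function of one cell with kernel $A_2$ and total charge $Q$. Then the hard-core gas with kernel $A_1$ and any fugacity $y\le w_1/2w_0$ satisfies*

$$\langle|q(f)|^2\rangle^{1/2}\ge\langle|Q(f)|^2\rangle_{\rm hc}^{1/2}-B^{1/2}\|f'\|_2 .$$

*Proof.* By Lemma 1 we may replace $A$ by the right side of (5), which is at least $\sum N_j$. The second-order term of (4) then bounds the mean square of $q(f)-Q(f)$ by $B\|f'\|_2^2$. The charges $Q_j$ now form a gas with kernel $A_1$ and weights $w_Q$.

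Duplicating one cell and summing at fixed total charges shows that $w_Q$ dominates itself. A $2\times2$ minor gives

$$w_Q^2w_1^2\le w_0^2\,w_{Q+1}w_{Q-1},$$

which for Gaussian weights is the inequality of Regev and Stephens-Davidowitz [12]. The matrix $W$ formed from $w_Q$ and $w'$ is tridiagonal in steps of two. Its diagonal entries are $w_Q$, and its off-diagonal entries are $yw_Q\le\frac12(w_{Q-1}w_{Q+1})^{1/2}$. It is therefore positive semidefinite, and Lemma 1 applies again. ∎

Put $\Gamma(n)=-2\log|n|$ and $\Gamma(0)=0$. We color the sites of a hard-core gas by setting $s_j=Q_j$ if $Q_j\ne0$, and by tossing a fair coin otherwise. Given the colors, the fugacity becomes $2y$.

**Lemma 3.** *For the hard-core gas with kernel $\Gamma$ and $y\le\frac12$, writing $f_j=f(jP)$,*

$$\langle|Q(f)|^2\rangle\ge cy^2\sum_{i\ne j}\frac{|f_i-f_j|^2}{(i-j)^2},\tag{6}$$

*where $c$ is an absolute constant.*

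*Proof.* We use Cauchy's determinant, as in the solvable two-component plasmas [13]. Given the colors, the weights are the principal minors of the antisymmetric matrix with $\mathsf M_{ij}=2y/(i-j)$ for $s_i\ne s_j$ and zero entries otherwise. The process is thus determinantal.

With $\mathsf R=(1+\mathsf M)^{-1}$ we have $\mathsf R_{ji}=s_is_j\mathsf R_{ij}$, so ${\rm Cov}(Q_i,Q_j)=-\mathsf R_{ij}^2$ for $i\neq j$. By neutrality, the conditional variance of $Q(f)$ is $\frac12\|[f,\mathsf R]\|_{\rm HS}^2$. Now $[f,\mathsf M]=-(1+\mathsf M)[f,\mathsf R](1+\mathsf M)$, and Hilbert's inequality gives $\|\mathsf M\|\le\pi$. The conditional variance is therefore at least $c\|[f,\mathsf M]\|_{\rm HS}^2$. This is the right side of (6) restricted to pairs with $s_i\ne s_j$.

The colors have weight $\det(1+\mathsf M)$. By a Schur complement, adding one site of either color multiplies this weight by a number in $[1,1+\pi^2/3]$. Hence $s_i\ne s_j$ with probability at least $(2+\pi^2/3)^{-1}$. ∎

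To bound the conductance from below, we take the following steps.

**1). Restriction to kinks.** Fix a nondecreasing Lipschitz function $\theta$ with $\theta=0$ for $\tau\le0$ and $\theta=1$ for $\tau\ge1$. The duration of this kink serves as the unit of time, and in steps 1)–4) constants depend only on $g$ and $\theta$. Take finitely many cells, with $B=\lceil L\rceil+2$ and $P=2B$, and restrict the field to

$$\phi=2\pi\sum_nq_n\theta(\tau-n),\qquad\sum_nq_n=0,$$

where $n$ runs over the integers in the cells. This lowers the covariance. Adding an infinitely strong cosine coupling at each integer time then makes the $q_n$ integers. Neither operation increases $G_\ell$.

We obtain a gas with weight $w=e^{-v}$, where $v(q)=\lambda\int_0^1(1-\cos2\pi q\theta)\,d\tau$. Its kernel is $A^\flat+4\pi^2m\|\theta'\|_2^2\,\delta$, where $A^\flat$ has Fourier transform $2\pi\kappa|\widehat{\theta'}|^2/|\omega|$.

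For $n=(k-k')/2$, the addition formula for the cosine gives

$$v(k)+v(k')-2v\big(\tfrac{k+k'}2\big)\le2v(n)\le2n^2v(1).$$

Take $w'(n)=e^{-[v(1)+1]n^2}$. After $W$ is normalized to unit diagonal, its entries are at most $e^{-n^2}$. Since $\sum_{n\ne0}e^{-n^2}<1$, $w$ dominates $w'$. Lemma 1 yields

$$G_\ell\ge\langle|q(\tilde f)|^2\rangle,\qquad\tilde f(\tau)=\int f_{i\ell}(\tau+t)\,\theta'(t)\,dt.$$

The average is now in the gas with $w\equiv1$ and kernel

$$A=A^\flat+\mu\delta,\qquad\mu=2S_\theta+2,\qquad S_\theta=2\pi^2m\|\theta'\|_2^2+v(1).$$

**2). Separation of the cells.** We have $\kappa=\int\nu(dt)\,e^{-t|\omega|}$, where

$$\nu=\frac1{2g}\sum_{x=a,b}\Big[\delta_0+2\sum_{n\ge1}(-\rho)^n\delta_{2nx}\Big]$$

has total mass one. Neutrality lets us fix the additive constant in $A^\flat$. We take $A^\flat$ to be $-\int\nu(dt)\log[(\tau^2+t^2)/P^2]$ convolved with the autocorrelation of $\theta'$.

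Put $\eta=1/g-1$ and $U(r)=2\log(B/r)+\eta[\log_+(a/r)+\log_+(b/r)]$. The geometric decay of $\nu$ gives

$$A^\flat(n)=U(\max\{|n|,1\})+O(1),\tag{7}$$

$$\partial_\tau^k\big[A^\flat(\tau)+2\log|\tau/P|\big]=O(B^2|\tau|^{-2-k})\qquad(|\tau|\ge B,\ k=0,1,2).\tag{8}$$

Let $h_j=P^{-1}\int H_j$, so that $h_j^2\le N_j$. For $i\ne j$, Eq. (8) implies

$$(q_i,Aq_j)=\Gamma(i-j)Q_iQ_j-\frac{2(h_iQ_j-Q_ih_j)}{i-j}+O\Big(\frac{\sqrt{N_iN_j}}{(i-j)^2}\Big).$$

By Hilbert's inequality, the last two terms sum to at most $C\sum N_j$. Thus (5) holds with $A_1=\Gamma$ and $A_2=A+(C+1)N$.

To see that $A_2$ is positive definite, apply (5) to a one-cell configuration minus its translate by $P$, for which $(Q,\Gamma Q)=0$. The entries of $N$ lie in $[1,2]$, so $A_2-\mu\delta$ also obeys (7).

**3). The weight of one kink.** We claim that

$$\frac{w_1}{w_0}\ge cB\,e^{-[\mu+U(1)]/2}\ge c\,e^{-S_\theta}[(1+a)(1+b)]^{-\eta/2}.\tag{9}$$

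The factor $B$ is the positional entropy of the kink. We must show that it survives the presence of the other charges.

Let $\langle\cdot\rangle$ refer to the neutral gas in one cell with kernel $A_2$, and put $V=A_2q$. A configuration $q^+$ of total charge one can be written as $q+\delta_x$ for every site $x$. Share its weight among these representations in proportion to $\exp[(A_2q^+)(x)]$. This gives exactly

$$\frac{w_1}{w_0}=\sum_x\Big\langle\frac{e^{-V(x)-A_2(x,x)/2}}{Y_x}\Big\rangle,\qquad Y_x=\sum_{x'}e^{V(x')-V(x)+A_2(x',x)-A_2(x,x)}.$$

Since $\langle V\rangle=0$, Jensen's inequality reduces (9) to the bound $\langle\log Y_x\rangle\le C$. We prove it by a fractional-moment estimate of the kind used for multiplicative chaos [14].

For $r=1,2,4,\dots$, let $Y^{(r)}$ be the part of $Y_x$ with $r\le|x'-x|<2r$, and suppose that it is not empty. Let $\gamma$ be the uniform probability on the sites at distance less than $2r$ from $x$. Put $d=\mu+U(1)-U(r)$. By (7), for $x'$ in this shell,

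$$A_2(x,x)-A_2(x',x)=d+O(1),\qquad(\delta_{x'}-\gamma,A_2(\delta_{x'}-\gamma))\le d+C.$$

The second bound also holds for $x'=x$. It uses $|U(r')-U(r)|\le C|\log(r'/r)|$, whose averages over $\gamma$ are bounded. Therefore

$$Y^{(r)}\le C\,e^{-V(\delta_x-\gamma)}\sum_{x'}e^{V(\delta_{x'}-\gamma)-d}.$$

By (4), the sum has mean at most $Cre^{-d/2}$. Hölder's inequality and a second use of (4) give, for $0<t<\frac12$,

$$\langle(Y^{(r)})^t\rangle\le Cr^t\exp\Big[-\frac{td}2\,\frac{1-2t}{1-t}\Big].$$

Because $r\le B\le3+2\max(a,b)$, we have $d\ge(2+\eta)\log r-C$. Since $\eta>0$, we can choose $t$ with $(1+\eta/2)(1-2t)>1-t$. The bound is then summable over dyadic $r$. Hence $\langle Y_x^t\rangle\le C$, and $\langle\log Y_x\rangle\le C$ follows.

**4). The dc limit.** Apply Lemmas 2 and 3, with $y$ a small multiple of the right side of (9). Let the number of cells tend to infinity, and then let $\ell\to\infty$. The error in Lemma 2 vanishes because $\|\tilde f'\|_2^2\le2\pi/\ell$. By Fatou's lemma, the lower limit of the sum in (6) is at least

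$$\iint\frac{|f_i(\tau)-f_i(\tau')|^2}{(\tau-\tau')^2}\,d\tau\,d\tau'=4\pi^2,$$

where $f_i$ is $f_z$ at $z=i$. We conclude that

$$G_-\ge c\,e^{-2S_\theta}[(1+a)(1+b)]^{-\eta}.\tag{10}$$

For the upper bound we apply Lemma 2 to backscattering events in place of kinks. The unit of time is now $\tau_0=\sqrt{m/\lambda}$, and constants depend only on $g$ and $m\lambda$.

**5). Expansion of the cosine.** Replace the integral of the cosine by a Riemann sum of mesh $\Delta\tau$; all estimates are uniform in the mesh. Expanding gives a gas with kernel $A_0$, where $\hat A_0=2\pi K/|\omega|$, and with Bessel weights $I_q(\lambda\Delta\tau)$. These weights dominate themselves, since the generating function of $W$ is $\exp(2\lambda\Delta\tau\cos\alpha\cos\alpha')$. Their Fourier series is positive.

Gaussian integration gives

$$\langle|\phi(h)|^2\rangle=(\bar h,A_0h)-\langle|q(A_0h)|^2\rangle.$$

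The function $f_{i\ell}-1$ contains frequencies of one sign only. For $h=f_{i\ell}'/2\pi$ we therefore have $A_0h=\pm iK(f_{i\ell}-1)$, with $K$ acting as a Fourier multiplier. The same identity bounds the mean square of $q((1-K)(f_{i\ell}-1))$ by $4\ell^2\int_0^\infty\omega e^{-2\ell\omega}(1-K)^2K^{-1}d\omega$, which tends to zero since $K(0)=1$. Hence, uniformly in $\beta$,

$$G_\ell=1-\langle|q(f_{i\ell})|^2\rangle+o(1).\tag{11}$$

Take $P=B=1$ and $\beta$ an integer. Since $\omega^2\hat A_0\le1/m$ and $|\omega|\hat A_0\le2\pi/(1+2\pi m|\omega|)$, the Cauchy–Schwarz inequality gives $(q,A_0q)\le(Q,A_0Q)+C\sum N_j$.

Keeping only the longer arm of the wire in $\kappa$ shows that $K\le1-\rho(1-e^{-L|\omega|})$. Define

$$D(\tau)=\rho\log\frac{\tau^2+(L+1)^2}{\tau^2+1},\qquad\hat D=\frac{2\pi\rho}{|\omega|}e^{-|\omega|}(1-e^{-L|\omega|}).$$

Then $e^{-|\omega|}\hat A_0$ is at most the transform of $-\log(1+\tau^2)-D(\tau)$. The remainder $(1-e^{-|\omega|})\hat A_0$ has a bounded periodization, and $\Gamma(n)+\log(1+n^2)$ is summable. Consequently

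$$(q,A_0q)\le(Q,(\Gamma-D)Q)+C_1\sum_jN_j.\tag{12}$$

Lemma 2 applies with $A_1=\Gamma-D$ and $A_2=(C_1+1)N$. Here $w_0\le e^\lambda$, and single charges give $w_1\ge c$.

Fix $y\le w_1/2w_0$ so small that $y_0=ye^{C_1/2}\le\frac18$. The hard-core gas can equally be described by the fugacity $y_0$ and the kernel $A_*=\Gamma-D+C_1\delta$. This kernel is positive by (12), so (4) holds for it.

**6). A differential inequality.** Write $e^{(Q,DQ)/2}$ as the average of $e^{Q(\psi)}$ over a real Gaussian field $\psi$ of covariance $D$, and introduce the colors $s$. Let $\mathbb E$ denote the joint average. We omit from it the colorings with only one color, whose probability is at most $2^{1-2\beta}$.

Given $(s,\psi)$, the variables $n_j=Q_j+1_{\{s_j=-\}}$ describe a fixed number $M$ of particles. Their weight is $\prod_{i<j}|i-j|^{2n_in_j}$ times one-body factors. For $z=\tau+i\ell$, let $\Sigma(z)$ be the conditional variance of $Q(f_z)$. Then $\langle|Q(f_z)|^2\rangle\ge\mathbb E\Sigma$.

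The map $f_z$ turns this system into a gas of the same form on the unit circle. Let $Z_k$ be its Toeplitz partition function with $k$ particles, and let $X$ be the sum of their positions. Put $T_k=|\alpha_{k-1}|^2\le1$, where $\alpha_k$ are the Verblunsky coefficients of the one-body weight. Szegő's recursion gives the standard identities [15]

$${\rm Var}_kX=\frac{Z_{k+1}Z_{k-1}}{Z_k^2}=1-T_k,\qquad|\langle X\rangle_{k+1}-\langle X\rangle_k|^2=T_kT_{k+1}.\tag{13}$$

Set $T=T_M$, $J=T_{M+1}+T_{M-1}$ and $u=-\log\Sigma=-\log(1-T)$. Under the shift $\psi\to\psi+\xi(f_z-1)+{\rm c.c.}$, Eq. (13) gives

$$\partial_\xi\partial_{\bar\xi}u=J-2T,\qquad|\partial_\xi u|^2\le2TJ.\tag{14}$$

Moving $z$ to $z'$ is a Möbius map of the circle. With $\zeta=f_z(z')$, it gives

$$\Sigma(z')=(1-|\zeta|^2)^2\,\frac{Z_{M+1}\big[|1-\bar\zeta x|^{-2}\big]\,Z_{M-1}\big[|1-\bar\zeta x|^{2}\big]}{Z_M^2},$$

where the brackets indicate an extra one-body factor at the point $x$ of the circle. Differentiating at $\zeta=0$ and using (13), we find

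$$\ell^2\Delta_zu=J,\qquad\ell|\nabla_zu|\le2.\tag{15}$$

Let $p=2/\rho$ and $\Phi=(e^u-1)^p=[T/(1-T)]^p$. Its derivatives with respect to $u$ satisfy $T\Phi'=p\Phi$ and $0\le T\Phi''\le p\Phi'$. Equations (14) and (15) then imply

$$(2p+1)\,\ell^2\Delta_z\Phi\ge(2p+1)\Phi'J\ge2p\Phi+\partial_\xi\partial_{\bar\xi}\Phi.\tag{16}$$

At fixed colors, the density of $\psi$ is a Gaussian times a log-convex partition function. Integrating by parts twice gives

$$\mathbb E\,\partial_\xi\partial_{\bar\xi}\Phi\ge-\mathcal N\,\mathbb E\Phi,\qquad\mathcal N=\int\frac{d\omega}{2\pi}\frac{|\widehat{f_z-1}|^2}{\hat D}\le\frac{4\ell^2}\rho\Big[\frac1{(2\ell-1)^2}+\frac1{L(2\ell-1)}\Big].$$

For $4\le\ell\le L/4$ we have $\mathcal N\le p$. Thus $F(z)=\mathbb E\Phi$ is subharmonic everywhere, and

$$\ell^2\Delta F\ge F/3\qquad(4\le\ell\le L/4).\tag{17}$$

**7). The bound at the cutoff scale.** We next show that

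$$\mathbb E\,\Sigma(z)^{-p}\le C\qquad(\ell=1,\ |\tau|\le\beta/2).\tag{18}$$

Let $i$ be the site nearest to $\tau$. Then $|f_z(i)-f_z(j)|\ge c$ for all $j\ne i$. The $n_j$ form a determinantal process with a fixed particle number and nonpositive covariances, so $\Sigma\ge c\,{\rm Var}\,n_i$.

When $n_j\ne n_i$, let $e^{\omega_j}$ be the factor by which exchanging these two occupations changes the weight. Conditioning on all other sites gives

$${\rm Var}\,n_i\ge\tfrac14\,\mathbb E\big[1_{\{n_j\ne n_i\}}e^{-|\omega_j|}\,\big|\,s,\psi\big].$$

Average this over $j$ with weights proportional to $|i-j|^{-2}$, and keep only a nearest site $j_*$ with $n_{j_*}\neq n_i$. Writing $R=|i-j_*|$, Jensen's inequality yields

$$\mathbb E\Sigma^{-p}\le C\,\mathbb E\big[R^{2p}e^{p|\omega_{j_*}|}\big].$$

In the field representation, prescribing $n_j$ replaces the factor $1+2y_0\cos\vartheta_j\ge\frac34$ by $\frac12+y_0e^{\pm i\vartheta_j}$, whose modulus is at most $\frac58$. Hence the probability that $R>r$ is at most $2(5/6)^r$.

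With $h=\delta_i-\delta_j$ we have

$$|\omega_j|\le|(h,\psi-\Gamma Q)|+2\log|i-j|+C.$$

Under the joint law, $\psi=\psi_0+DQ$, where $\psi_0$ is Gaussian with covariance $D$ and independent of $Q$. Thus $\psi-\Gamma Q=\psi_0-A_*Q+C_1Q$. Both $(h,Dh)$ and $(h,A_*h)$ are at most $4\log|i-j|+C$. By (4), $\mathbb E[1_{\{n_j\neq n_i\}}e^{2p|\omega_j|}]\le C|i-j|^C$. Summing over the possible $j_*$ with the Cauchy–Schwarz inequality proves (18).

**8). The dc limit.** By (15), $u$ is subharmonic, and for $\ell\ge1$ it exceeds its value at $z=i$ by at most $C\log(2+|z|)$. It is therefore bounded by the Poisson integral of its values on the line $\ell=1$.

For $|z|\le\sqrt\beta$, we may replace the values at $|\tau|>\beta/2$ by the value at $z=i$, at a cost $O(\beta^{-1/2}\log\beta)$. Jensen's inequality and (18) then give $F\le\mathbb Ee^{pu}\le C$ for $\ell\ge1$ and $|z|\le\sqrt\beta$.

For $L\ge16$, define

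$$\chi(\ell)=\ell^{-1/4}+\tfrac14\,\ell\,(L/4)^{-5/4}\qquad(4\le\ell\le L/4),$$

and continue it as a constant for larger $\ell$. This function is $C^1$, and it satisfies $\ell^2\chi''\le\chi/3$ on the strip. By (17) and the maximum principle, $F$ is at most $C\chi$ plus $C$ times the harmonic measure of the arc $|z|=\sqrt\beta$. The latter vanishes as $\beta\to\infty$. Hence, for all $L$ and all $\ell\ge\max(L,4)$,

$$\limsup_{\beta\to\infty}F(i\ell)\le C(1+L)^{-1/4}.$$

Equation (11) and Lemma 2 give $G_+\le\limsup_\ell\limsup_\beta\mathbb ET$. Since $[T/(1-T)]^p$ is increasing and convex,

$$\frac{G_+}{1-G_+}\le C(1+L)^{-1/(4p)}.$$

It remains to choose the kink in (10). The action of the sine-Gordon instanton is $8\sqrt{m\lambda}$. For any $\epsilon>0$, truncating it gives a profile $\theta$ with $2S_\theta\le(16+\epsilon)\sqrt{m\lambda}$, whose duration is a fixed multiple, at least one, of $\tau_0$. We arrive at the main result.

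**Theorem.** *Let $0<g<1$, $m,\lambda,\epsilon>0$ and $\tau_0=\sqrt{m/\lambda}$. There are constants $c=c(g,\epsilon)>0$ and $C=C(g,m\lambda)<\infty$ such that, for all $a,b\ge0$, the model (2) satisfies*

$$\boxed{\begin{aligned}G_-&\ge c\,e^{-(16+\epsilon)\sqrt{m\lambda}}\Big[\Big(1+\frac a{\tau_0}\Big)\Big(1+\frac b{\tau_0}\Big)\Big]^{1-1/g},\\[4pt]\frac{G_+}{1-G_+}&\le C\Big(1+\frac{a+b}{\tau_0}\Big)^{-\frac{1-g}{8(1+g)}}.\end{aligned}}\tag{19}$$

For an impurity near the middle of a long wire, the lower bound scales as $L^{-2(1/g-1)}$. For an impurity at a contact, it scales as $L^{-(1/g-1)}$. These are the powers found in Ref. [5], with no logarithmic loss. The exponent $16\sqrt{m\lambda}$ is that of the squared instanton amplitude. Thus higher orders in the tunneling amplitude cannot remove the residual conductance or make it decay faster with length. In particular, the vanishing at zero temperature found in Ref. [4] does not occur in this model at any finite length. The upper bound shows that even an arbitrarily weak impurity suppresses the conductance of a long wire by a power of its length.

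The two exponents in (19) do not match. We expect the lower one to be exact, but have not proved this. Nor have we proved that $G_-=G_+$. The dependence of the lower bound on $\lambda$ is expected to be accurate only for strong barriers.

In summary, we have bounded the zero-temperature conductance of a finite quantum wire with an impurity without expanding in any coupling. For every repulsive interaction and every impurity strength, it is at least of the order given by the Furusaki–Nagaosa law, and it decays at least as a power of the length.

---

[1] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[2] P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **52**, 8934 (1995).

[3] D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995); V. V. Ponomarenko, *ibid.* **52**, R8666 (1995); I. Safi and H. J. Schulz, *ibid.* **52**, R17040 (1995).

[4] Y.-L. Liu, arXiv:cond-mat/9706018.

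[5] A. Furusaki and N. Nagaosa, Phys. Rev. B **54**, R5239 (1996).

[6] V. V. Ponomarenko and N. Nagaosa, arXiv:cond-mat/9709262; F. Dolcini, B. Trauzettel, I. Safi and H. Grabert, Phys. Rev. B **71**, 165309 (2005).

[7] V. Meden *et al.*, Europhys. Lett. **64**, 769 (2003); T. Enss *et al.*, Phys. Rev. B **71**, 155401 (2005).

[8] C. G. Callan, I. R. Klebanov, A. W. W. Ludwig and J. M. Maldacena, Nucl. Phys. B **422**, 417 (1994); J. Polchinski and L. Thorlacius, Phys. Rev. D **50**, R622 (1994).

[9] N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2611.14637.

[10] K. H. Kjaer and H. J. Hilhorst, J. Stat. Phys. **28**, 621 (1982); J. Fröhlich and B. Zegarlinski, *ibid.* **63**, 455 (1991); C. Garban, arXiv:2312.04536.

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y. M. Park, *ibid.* **59**, 235 (1978).

[12] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

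[13] M. Gaudin, J. Phys. (Paris) **46**, 1027 (1985); P. J. Forrester, J. Stat. Phys. **51**, 457 (1988).

[14] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[15] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Part 1 (American Mathematical Society, 2005); M. Adler and P. van Moerbeke, Commun. Pure Appl. Math. **54**, 153 (2001).
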